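\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\iu}{\mathrm i}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linearization and Pole Placement]{Real polynomial boundary conditions of least degree:\\ Linearization and Pole Placement}
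\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a generic real linear system with $m$ inputs, $p$ outputs and $n$ states, controlled by a real compensator of order $q$. Arbitrary pole placement requires $n\le w(q)=mp+q(m+p-1)$. For $q=0$ the strict inequality is sufficient, by a theorem of Wang. We show that this theorem does not extend to all $q$: for $m=p=2$, pole placement and stabilization are each possible if and only if $n<2\lfloor w(q)/2\rfloor$. For arbitrary $m$ and $p$, let $\delta$ be the largest power of $2$ dividing both. We prove that $n<\delta\lfloor w(q)/\delta\rfloor$ is sufficient for all $q$ outside a set with $O((\log Q)^c)$ elements below $Q$. Hence Wang's theorem holds for almost all $q$ when $m$ or $p$ is odd. For all $m,p$ and almost all $n$, the least real order exceeds the least complex order by at most one. The proof treats a compensator as a polynomial boundary condition and linearizes all these conditions at once.
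\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix integers $m,p\ge2$ and put $k=m+p$. A \emph{plant} with $n$ states is a real system $\dot x=\mathsf Ax+\mathsf Bv$, $y=\mathsf Cx$ with $m$ inputs and $p$ outputs. A \emph{compensator} of order $q$ is a real system $\dot f=\mathsf Ff+\mathsf Gy$, $v=\mathsf Hf+\mathsf Ky$ with $q$ states. Their coupling is governed by the matrix
\[
\widetilde{\mathsf A}=\begin{bmatrix}\mathsf A+\mathsf{BKC}&\mathsf{BH}\\ \mathsf{GC}&\mathsf F\end{bmatrix}.
\]
We call $(n,q)$ \emph{assignable} if, for a dense set of plants, every monic real polynomial of degree $n+q$ is the characteristic polynomial of some $\widetilde{\mathsf A}$. We call $(n,q)$ \emph{stabilizable} if, for a dense set of plants, some $\widetilde{\mathsf A}$ has its spectrum in the open left half-plane. These sets of plants are semialgebraic, so dense means generic. By the parameter count of Willems and Hesselink \cite{WH}, an assignable pair satisfies
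\begin{equation}\label{nec}
n\le w(q):=mp+q(m+p-1).
\end{equation}

Our aim is to decide how far \eqref{nec} is from being sufficient, and in particular whether $n<w(q)$ suffices. Let $\delta$ be the largest power of $2$ which divides both $m$ and $p$. We prove that $(n,q)$ is assignable whenever
\begin{equation}\label{suf}
n<\delta\,\lfloor w(q)/\delta\rfloor
\end{equation}
and $q$ lies outside a set of density zero; see Theorem~\ref{main}. If $m$ or $p$ is odd, then \eqref{suf} reads $n<w(q)$.

We also show that the rounding in \eqref{suf} cannot be omitted. For $m=p=2$ and every $q$, condition \eqref{suf} is necessary and sufficient, both for assignability and for stabilizability; see Theorem~\ref{two}. Thus $n<w(q)$ does not suffice in general. For instance, there is an open set of plants with two inputs, two outputs and six states which no compensator of order one stabilizes, although eight parameters are available for seven poles.

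Over $\C$, condition \eqref{nec} is sufficient; see Rosenthal \cite{Ro}. Over $\R$, Wang \cite{Wa} proved that $(n,0)$ is assignable if $n<mp$. Eremenko and Gabrielov \cite{EG} showed that $(mp,0)$ is not assignable if $m$ and $p$ are even. For $m=p=2$ and $q=0$ our Theorem~\ref{two} is classical; see \cite{WH}, \cite{BA}.

The work closest to ours is that of Rosenthal and Wang \cite{RW}. They proved that $(n,q)$ is assignable if
\begin{equation}\label{RW}
n<w(q)-\min\{r_m(p-1),\,r_p(m-1)\},
\end{equation}
where $r_m$ and $r_p$ are the remainders of $q$ modulo $m$ and $p$. In addition, \eqref{nec} is sufficient for those $q$ for which the quantum Grassmannian has odd degree \cite{RRW}. To our knowledge the gap between \eqref{nec} and \eqref{RW} has otherwise remained open; see the surveys \cite{RWi} and \cite[Section~2]{So}, the second of which also asks for the least stabilizing order. The loss in \eqref{RW} is periodic in $q$ and can be as large as $(m-1)(p-1)$. The loss in \eqref{suf} is less than $\delta$. For $(m,p)\ne(2,2)$ we do not decide the exceptional $q$, nor the at most $\delta$ values of $n$ between \eqref{suf} and \eqref{nec}.

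A related construction appears in the paper of \'Curgus and Dijksma \cite{CD}. There a boundary condition $\cP(z)c=0$ with row degrees $\mu$ is replaced by a coupling with a canonical space $\mathfrak C_\mu$ of vector polynomials. Up to equivalence, the coupling depends only on the unimodular equivalence class of $\cP(z)$, and it has the same eigenvalues and Jordan chains as the boundary problem \cite[Theorems~5.2 and~6.5]{CD}. Without self-adjointness, the construction for a single $\cP(z)$ is Fuhrmann's polynomial model \cite{Fu}, and we let the equivalence class vary. The canonical spaces then form a vector bundle over a projective variety. The coupled spaces form a bundle of rank $n+q$ wherever the boundary problem has a regular point. A Chern class of degree above $n+q$ which survives modulo $2$ therefore forces a real boundary condition with no regular points at all. Perturbations of such a condition produce every spectrum.

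The last step is the method of dependent compensators of \cite{Wa}, \cite{LK} and \cite{RW}. The use of characteristic classes is modeled on Hopf's treatment of nonsingular bilinear maps \cite{Ho}. For earlier topological arguments in static pole placement see \cite{By}. The passage from stabilization to a single multiple pole is due to Byrnes and Anderson \cite{BA}.

The paper is arranged as follows. Section~\ref{classes} translates the problem into one about matrix polynomials. In Section~\ref{lin} we linearize in families and obtain the Parity Theorem~\ref{parity}. Its hypothesis concerns the roots of a trinomial in characteristic $2$, and in Section~\ref{tri} we verify it for almost all $q$. Section~\ref{place} contains the two main theorems. Quoted results are stated in Appendix~\ref{AppA}, and a localization computation is deferred to Appendix~\ref{AppB}.

\subsection{Notation}
Constant matrices are set in sans-serif type and matrix polynomials in calligraphic type. The rank of a matrix polynomial is taken over the field of rational functions. We write $\R[z]_d$ and $\C[z]_d$ for the polynomials of degree at most $d$, $[t^q]Z$ for the coefficient of $t^q$ in $Z$, $e_r$ for the $r$th elementary symmetric polynomial, and $\Delta$ for the Vandermonde product. For $\mu=(\mu_1,\dots,\mu_m)$ with nonnegative integer entries we put $|\mu|=\sum\mu_i$ and
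\[
\mathfrak C_\mu=\{f\in\R^m[z]:\deg f_i<\mu_i \text{ for all } i\},\qquad \dim\mathfrak C_\mu=|\mu|.
\]
The line bundle of degree $d$ on the projective line $\mathbf P^1$ is $\cO(d)$. Every vector bundle on $\mathbf P^1$ is a sum of line bundles, and $\Ext^1(\cO(a),\cO(b))=0$ if $b\ge a-1$. A set of nonnegative integers is \emph{thin} if, for some $c$, it has $O((\log Q)^c)$ elements below $Q$.

\section{The classes \texorpdfstring{$\mathbb M_n$ and $\mathbb P_\mu$}{M and P} of matrix polynomials}\label{classes}

\subsection{Definitions and basic properties}

\begin{definition}
Let $n\ge m$, and let $\nu_1\ge\dots\ge\nu_m\ge\nu_1-1$ be the integers with sum $n$. The class $\mathbb M_n$ consists of the real $k\times m$ matrix polynomials
\[
\cM=\begin{bmatrix}\mathcal N\\ \mathcal D\end{bmatrix},\qquad \mathcal D \text{ of size } m\times m,
\]
whose $j$th column has degree at most $\nu_j$. The coefficients of $z^{\nu_j}$ in these columns form matrices $\mathsf N_\infty$ and $\mathsf D_\infty$. We call $\cM$ \emph{strictly proper} if $\mathsf N_\infty=0$ and $\mathsf D_\infty$ is invertible.

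The class $\mathbb P_\mu$ consists of the real $m\times k$ matrix polynomials whose $i$th row has degree at most $\mu_i$. We put
\[
\Sigma_q(\cM)=\bigl\{\det\cP\cM:\ \cP\in\mathbb P_\mu,\ |\mu|=q,\ \rank\cP=m\bigr\}\subseteq\R[z]_{n+q}.
\]
\end{definition}

Theorem~\ref{real} attaches a plant to each strictly proper $\cM$. The next lemma is known. We prove it with the formula of \cite[Theorem~A.3]{CD}.

\begin{lemma}\label{single}
Let $\cM\in\mathbb M_n$ be strictly proper and let $\varphi$ be monic of degree $n+q$. Then $\varphi\in\Sigma_q(\cM)$ if and only if $\varphi=\det(z-\widetilde{\mathsf A})$ for the plant of $\cM$ and some compensator of order $q$.
\end{lemma}

\begin{proof}
If a compensator has transfer function $\mathcal K=\mathsf H(z-\mathsf F)^{-1}\mathsf G+\mathsf K$, then taking Schur complements gives
\begin{equation}\label{schur}
\det(z-\widetilde{\mathsf A})=\det(z-\mathsf F)\det(\mathcal D-\mathcal K\mathcal N)/\det\mathsf D_\infty .
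\end{equation}

Let $\varphi=\det\cP\cM$ with $\cP=[-\mathcal Y\ \ \mathcal X]\in\mathbb P_\mu$. Since $\deg\varphi=n+q$, the coefficients of $z^{\mu_i}$ in the rows of $\mathcal X$ form an invertible matrix. Hence for $f\in\mathfrak C_\mu$ and $y\in\R^p$ there are unique $g\in\mathfrak C_\mu$ and $v\in\R^m$ with
\[
zf(z)-g(z)=\cP(z)\begin{bmatrix}y\\ v\end{bmatrix}.
\]
Write $g=\mathsf Ff+\mathsf Gy$ and $v=\mathsf Hf+\mathsf Ky$. Taking $g=\lambda f$ and $z=\lambda$ shows that $\mathcal K=\mathcal X^{-1}\mathcal Y$. The operator $\mathsf F$ is multiplication by $z$ in $\R^m[z]/\mathcal X\R^m[z]\cong\mathfrak C_\mu$, so $\det(z-\mathsf F)$ is a constant multiple of $\det\mathcal X$. By \eqref{schur}, $\varphi=\det(z-\widetilde{\mathsf A})$.

Conversely, write a given $\mathcal K$ as a left coprime fraction $\mathcal X^{-1}\mathcal Y$ with $\mathcal X$ row reduced. Then $\det\mathcal X$ divides $\det(z-\mathsf F)$. Multiply one row of $[-\mathcal Y\ \ \mathcal X]$ by the quotient and by a suitable constant, and apply \eqref{schur}.
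\end{proof}

\begin{remark}\label{transfer}
The set $\Sigma_q(\cM)$ is unchanged if $\cM$ is multiplied on the left by a constant invertible matrix. If $\mathsf D_\infty$ is invertible, replacing $\mathcal N$ by $\mathcal N-\mathsf N_\infty\mathsf D_\infty^{-1}\mathcal D$ is such an operation, and it makes $\cM$ strictly proper. So a property of $\Sigma_q(\cM)$ which holds on a dense (nonempty open) subset of $\mathbb M_n$ holds on a dense (nonempty open) set of strictly proper $\cM$. By Theorem~\ref{real}, forming the plant and changing the basis of its state space is a dominant rational map. Hence the property holds for a dense set (a set with interior points) of plants.
\end{remark}

\subsection{Boundary conditions without regular points}

\begin{proposition}\label{dep}
Let $n\ge m$ and $n\ge q\max\{m,p\}$. If $0\in\Sigma_q(\cM)$ for every $\cM\in\mathbb M_n$, then $(n,q)$ is assignable.
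\end{proposition}

\begin{proof}
For $|\mu|\le q$ define $\chi_\mu:\mathbb P_\mu\times\mathbb M_n\to\R[z]_{n+|\mu|}$ by $\chi_\mu(\cP,\cM)=\det\cP\cM$. Let $W_\mu$ be the manifold of zeros of $\chi_\mu$ at which $\chi_\mu$ is a submersion.

\smallskip\noindent\emph{Step 1.} We show that the projections of the $W_\mu$ have a dense union in $\mathbb M_n$. Let $\mathbb O$ be the set of those $\cM$ which are annihilated on the left by no nonzero row of degree less than $q$. It is Zariski open, and it is nonempty by Theorem~\ref{real}, because $\lfloor n/p\rfloor\ge q$. Take $\cM\in\mathbb O$. All perturbations below are so small that $\cM$ stays in $\mathbb O$.

Choose $\cP$ as in the hypothesis and replace it by a minimal basis of its row space. Then $\cP\in\mathbb P_\mu$ with $d=|\mu|\le q$, and $\cP$ embeds $E=\bigoplus\cO(-\mu_i)$ as a subbundle of $\cO^k$. Regard $\cM$ as a map $\cO^k\to F=\bigoplus\cO(\nu_j)$, and let $\xi=\cP\cM$ be its restriction to $E$. The summands of $\cO^k/E$ have degrees between $0$ and $d$, and $\nu_j\ge q$. Hence $\Ext^1(\cO^k/E,F)=0$, and every small change of $\xi$ is induced by a small change of $\cM$.

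Adding small constants to suitable entries of $\xi$, we raise its rank to $m-1$. Then $L=\ker\xi\cong\cO(-l)$ is a line subbundle of $E$, and $l\ge q$ because $\cM\in\mathbb O$. The bundle $E'=E/L$ injects into $F$ as a sheaf. With $a=\nu_m$ we can therefore write
\[
E'=\cO(a+1)^j\oplus E'',\qquad F=\cO(a+1)^j\oplus F'',
\]
where the summands of $E''$ have degrees at most $a$. The bundle of maps from $E''$ to $F''$ is globally generated, and $\rank F''=\rank E''+1$. At each point of $\mathbf P^1(\C)$, failure of injectivity thus has codimension two. It follows that a nonempty Zariski open set of maps $E'\to F$ is injective on every fiber. After one more small real perturbation, $\xi$ gives an exact sequence of bundles
\[
0\to E'\to F\to L'\to0,\qquad L'\cong L(n+d).
\]

The adjugate of $\xi$ now has rank one everywhere. So the derivative of $\det$ at $\xi$ is the composite
\[
\Hom(E,F)\to\Hom(L,F)\to\Hom(L,L')\cong\R[z]_{n+d}.
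\]
The first map is onto since $\Ext^1(E',F)=0$. The summands of the quotient $E'$ of $E$ have degrees at least $-d\ge-l$. Hence $\Ext^1(L,E')=0$, and the second map is onto too. Thus the perturbed pair lies in $W_\mu$.

\smallskip\noindent\emph{Step 2.} The union in Step~1 is semialgebraic, so it has full measure. By Sard's theorem almost every $\cM$ is a regular value of all the projections $W_\mu\to\mathbb M_n$. Hence for almost every $\cM$ there is a zero $(\cP,\cM)$ of some $\chi_\mu$ at which the derivative with respect to $\cP$ alone is onto.

\smallskip\noindent\emph{Step 3.} We may assume $|\mu|=q$. Indeed, some variation of a single row of $\cP$ has derivative $\psi$ with $\psi(0)\ne0$. Multiply that row by $z$ and increase its $\mu_i$ by one. The range of the new derivative contains $\psi$ and $z$ times the old range, so the new derivative is onto.

Now the range of $\chi_\mu(\,\cdot\,,\cM)$ contains a neighborhood of $0$. It is closed under scalar multiplication, so it is all of $\R[z]_{n+q}$. Lemma~\ref{single} and Remark~\ref{transfer} complete the proof.
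\end{proof}

\section{Linearization in families}\label{lin}

Let $X_q$ be the Quot scheme, over $\R$, of subsheaves $E\subset\cO^k$ of rank $m$ and degree $-q$ on $\mathbf P^1$. It is smooth and projective of dimension $kq+mp=w(q)+q$; see \cite{St}, and \cite{RR} for its use in systems theory. Its real points are the row modules of the polynomials $\cP\in\mathbb P_\mu$ of rank $m$ with $|\mu|=q$.

Let $\cE$ be the universal subsheaf on $X_q\times\mathbf P^1$, which is locally free, and let $\pi$ be the projection onto $X_q$. Denote by $x_1,\dots,x_m$ the Chern roots of the dual of $\cE|_{X_q\times\{0\}}$. For $u\ge0$ put
\[
V_u=R^1\pi_*\,\cE(-u-1).
\]
This is a vector bundle of rank $q+mu$. By Serre duality its fiber at $\cP$ is dual to the canonical space $\mathfrak C_{\mu+(u,\dots,u)}$.

The Chern numbers of $V_u$ modulo $2$ are governed by the trinomial
\[
T(h)=h^k+th+t\in\F_2[t][h].
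\]
At a root $h$ we have $T'(h)=t$ if $k$ is even and $T'(h)=t/h$ if $k$ is odd. So the roots $h_1,\dots,h_k$ are distinct. Below, $I$ and $J$ denote subsets of $\{1,\dots,k\}$ with $m$ elements, and $h_I=(h_i)_{i\in I}$. For a symmetric polynomial $\alpha$ in $m$ variables with integer coefficients we define
\begin{equation}\label{Z}
Z_{\alpha,u}(t)=\sum_I\alpha(h_I)\,\Delta(h_I)^2\prod_{i\in I}\frac{(1+h_i)^u}{T'(h_i)} .
\end{equation}
The following formula, of Vafa--Intriligator type, is proved in Appendix~\ref{AppB}.

\begin{proposition}\label{VI}
We have $Z_{\alpha,u}\in\F_2[t]$ and
\[
\int_{X_q}\alpha(x_1,\dots,x_m)\,c(V_u)\equiv[t^q]Z_{\alpha,u}\pmod 2 .
\]
\end{proposition}

We call the next result the Parity Theorem.

\begin{theorem}\label{parity}
Assume that $\deg\alpha\le r$ and that $[t^q]Z_{\alpha,u}\ne0$ for some $u\ge0$. Then $(n,q)$ is assignable for all $n<w(q)-r$.
\end{theorem}

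\begin{proof}
Since $r_m,r_p\le q$, the range $n<mp+q\max\{m,p\}$ is covered by \eqref{RW}. For the remaining $n$ it suffices, by Proposition~\ref{dep}, to show that $0\in\Sigma_q(\cM)$ for every $\cM\in\mathbb M_n$.

Let $U\subseteq X_q$ be the open set on which the map $E\to F=\bigoplus\cO(\nu_j)$ given by $\cM$ is injective, that is, $\det\cP\cM\not\equiv0$. Over $U$ the cokernel $\mathcal T$ of $\cE\to F$ is a flat family of sheaves of length $n+q$. Hence $T_u=\pi_*\mathcal T(-u-1)$ is a vector bundle of rank $n+q$ on $U$. This is the bundle of linearizations: when $\deg\det\cP\cM=n+q$, multiplication by $z$ on its fiber has characteristic polynomial proportional to $\det\cP\cM$. There is an exact sequence
\[
0\to H^0(F(-u-1))\otimes\cO_U\to T_u\to V_u|_U\to H^1(F(-u-1))\otimes\cO_U\to0 .
\]
So $c_j(V_u)$ vanishes in the Chow ring of $U$ for $j>n+q$.

Only classes $c_j(V_u)$ with $j\ge w(q)+q-r>n+q$ contribute to the zero-dimensional part of $\alpha\,c(V_u)$. By the localization sequence \cite[Proposition~1.8]{Ful}, this part is represented by a zero-cycle on the real scheme $X_q\setminus U$. Its degree is odd by Proposition~\ref{VI}. Nonreal closed points have degree two, so $X_q\setminus U$ has a real point. This means that $0\in\Sigma_q(\cM)$.
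\end{proof}

\section{The trinomial \texorpdfstring{$h^k+th+t$}{}}\label{tri}

Let $\F$ be an algebraic closure of $\F_2$, let $\Omega$ be a separable closure of $\F(t)$, and let $\Gamma$ be the Galois group of $\Omega$ over $\F(t)$. The elements $g_i=1+h_i\in\Omega$ are the solutions of
\[
R(g)=t,\qquad\text{where}\quad R(g)=(1+g)^k/g .
\]
We put $\sigma_I=\prod_{i\in I}g_i$.

\subsection{Products of roots}

\begin{lemma}\label{distinct}
The following statements hold.
\begin{enumerate}
\item[(i)] The $\sigma_I$ are pairwise distinct and do not belong to $\F$.
\item[(ii)] Let $\gamma$ be an automorphism of $\Omega$ over $\F$ with $\gamma(t)=\zeta t$, $\zeta\in\F$. If $\sigma_I=\gamma(\sigma_J)$ for some $I$ and $J$, then $\zeta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma$ permutes the $g_i$ transitively, because $R$ has degree $k$. We claim that the action is primitive. By L\"uroth's theorem it is enough to show that in a decomposition $R=R_1\circ R_2$ one factor has degree one. The only poles of $R$ are $0$ and $\infty$, and $0$ is simple. If $R_2(0)\ne R_2(\infty)$, then $R_2$ takes the value $R_2(0)$ only once, so $\deg R_2=1$. Otherwise $R_1$ has a single pole, which is simple, so $\deg R_1=1$.

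Fix a valuation $v$ of $\Omega$ with $v(t)=-1$. By the Newton polygon of $(1+g)^k+tg$, exactly one root $g_a$ has valuation $1$, and the others have valuation $-1/(k-1)$. Thus
\begin{equation}\label{val}
(k-1)\,v(\sigma_I)=p\ \text{ if }a\in I,\qquad (k-1)\,v(\sigma_I)=-m\ \text{ if }a\notin I.
\end{equation}

(i) By \eqref{val}, $\sigma_I\notin\F$. If $I\ne J$, choose $\theta\in\Gamma$ which takes an element of $I\setminus J$ to $a$. Then $v(\theta\sigma_I)\ne v(\theta\sigma_J)$.

(ii) The elements $g_j'=\gamma(g_j)$ are the solutions of $R(g')=\zeta t$. As above, $\Gamma$ permutes them primitively, and exactly one of them, $g'_b$, has positive valuation. We let $\Gamma$ act on $I$ and $a$ through the $g_i$, and on $J$ and $b$ through the $g_j'$. Apply $\theta\in\Gamma$ to the equality $\prod_Ig_i=\prod_Jg'_j$ and take valuations. This gives
\begin{equation}\label{inc}
a\in\theta I\iff b\in\theta J\qquad\text{for all }\theta\in\Gamma .
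\end{equation}
To lie in exactly the same sets $\theta J$ is an invariant equivalence relation with more than one class. By primitivity it is equality. If $\theta_0\in\Gamma$ fixes $a$, then \eqref{inc} shows that $\theta_0b$ and $b$ lie in the same sets $\theta J$, so $\theta_0$ fixes $b$. The converse holds by symmetry.

Hence $\F(g_a)=\F(g_b')$, and $g'_b=M(g_a)$ for a M\"obius transformation $M$ over $\F$ with $R\circ M=\zeta R$. This $M$ fixes the only zero $1$ of $R$, the simple pole $0$ and the multiple pole $\infty$. So $M$ is the identity and $\zeta=1$.
\end{proof}

For a power $P$ of $2$, let $\Omega^P$ be the field of $P$th powers in $\Omega$. Since $\Omega$ is separable over $\F(t)$, we have $[\Omega:\Omega^P]=P$. For every nonsquare $\eta\in\Omega$, for example $\eta=t$, the elements $1,\eta,\dots,\eta^{P-1}$ form a basis of $\Omega$ over $\Omega^P$.

In the rest of this section we fix $r$ with $0\le r<\delta$ and take $\alpha=e_r(1+x_1,\dots,1+x_m)$. Then \eqref{Z} reads
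\[
Z_u:=Z_{\alpha,u}=\sum_I\omega_I\sigma_I^u,\qquad
\omega_I=\frac{e_r(g_I)\,\Delta(g_I)^2}{\prod_{i\in I}T'(h_i)} .
\]

\begin{lemma}\label{good}
There is a set $I$ with $0\ne\omega_I\in t^{-r}\Omega^\delta$ and $\sigma_I\notin\Omega^{2\delta}$.
\end{lemma}

\begin{proof}
Assume first that $k$ is odd. Then $\delta=1$, $r=0$ and every $\omega_I$ is nonzero. Logarithmic differentiation of $t=h_i^k/g_i$ gives $dg_i/g_i=h_i\,dt/t$. So $\sigma_I$ can be a square only if $\sum_{i\in I}h_i=0$. This cannot hold for both of two sets which differ in one element.

Assume now that $k$ is even. If $e_r(g_I)=0$ for all $I$, then subtraction shows that $e_{r-1}$ vanishes on every set of $m-1$ roots. Since $r<m$, repeating this leads to $e_0=0$. So some $\omega_I$ is nonzero. This $\omega_I$ is $t^{-m}$ times a form of degree $r+m(m-1)$ in the $g_i$, and $g_i=h_i^k/t\in t^{-1}\Omega^\delta$. Hence $\omega_I\in t^{-r-m^2}\Omega^\delta=t^{-r}\Omega^\delta$.

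With $t=s^{1-k}$ and $g=y/s$ the equation $R(g)=t$ becomes $(y+s)^k+y=0$. For $s=0$ it has $k$ distinct roots. By Hensel's lemma the splitting field of $T$ embeds in $\F((s))$. By \eqref{val} and transitivity, the order of $\sigma_I$ in $s$ is $p$ for one embedding and $-m$ for another. One of these numbers is not divisible by $2\delta$. So $\sigma_I$ is not a $2\delta$th power in the splitting field, nor in its separable extension $\Omega$.
\end{proof}

\subsection{The exceptional set}

\begin{proposition}\label{thin}
The set
\[
\mathbb E_r=\bigl\{q\ge0:\ q\equiv-r\!\!\pmod\delta,\ \ [t^q]Z_u=0\text{ for all }u\ge0\bigr\}
\]
is thin.
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $a_q=\sum_{u\ge0}y^u[t^q]Z_u\in\F_2[[y]]$. Then
\[
\sum_qa_qt^q=\sum_I\frac{\omega_I}{1-y\sigma_I}.
\]
Multiplication by $D(t,y)=\prod_I(1-y\sigma_I)\in\F_2[t,y]$ turns this series into a polynomial, and $D(0,0)=1$. So from some index on, $(a_q)$ satisfies a linear recurrence over $\F_2((y))$. By Theorem~\ref{SML} it remains to show that $\mathbb E_r$ contains no infinite arithmetic progression.

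\smallskip\noindent\emph{Step 2.} Suppose that $q_0+jPL\in\mathbb E_r$ for all $j\ge0$, where $L$ is odd and $P$ is a power of $2$. Then $\delta$ divides $P$. Let $\Pi$ be the projection of $\Omega=\bigoplus_{0\le i<P}t^i\Omega^P$ onto the summand containing $t^{q_0}$. For each $L$th root of unity $\zeta$ choose an automorphism $\gamma_\zeta$ of $\Omega$ over $\F$ with $\gamma_\zeta(t)=\zeta t$. Then
\[
Y_u=\sum_\zeta\zeta^{-q_0}\gamma_\zeta(\Pi Z_u)
\]
is the sum of those terms of $Z_u$ whose exponents are congruent to $q_0$ modulo $PL$. By assumption it is a polynomial over $\F_2$ of degree less than $q_0$. So $Y_u$ takes only finitely many values.

Fix $u$. Since $\Pi$ is linear over $\Omega^P$,
\[
Y_{u+Pj}=\sum_{\zeta,I}\zeta^{-q_0}\gamma_\zeta\bigl(\Pi(\omega_I\sigma_I^u)\bigr)\,\bigl(\gamma_\zeta\sigma_I\bigr)^{Pj},\qquad j\ge0 .
\]
This is a linear recurrence sequence in $j$ with finitely many values, so it is eventually periodic. By Lemma~\ref{distinct} the bases $(\gamma_\zeta\sigma_I)^P$ are pairwise distinct and nonzero, and none is a root of unity. Subtract the sequence from its shift by a period and use the Vandermonde determinant. All coefficients must vanish, that is,
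\begin{equation}\label{van}
\Pi(\omega_I\sigma_I^u)=0\qquad\text{for all }I\text{ and all }u\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 3.} Take $I$ from Lemma~\ref{good}. By \eqref{van}, $\Pi(\omega_I\beta)=0$ for every $\beta$ in the field $\Omega^P(\sigma_I)$. Write $\sigma_I=\eta^{\delta'}$, where $\eta$ is a nonsquare and $\delta'$ divides $\delta$. Then $\Omega^P(\sigma_I)=\Omega^{\delta'}\supseteq\Omega^\delta$. As $q_0\equiv-r\pmod\delta$, the element $\beta=t^{q_0}/\omega_I$ lies in $\Omega^\delta$. We get $t^{q_0}=\Pi(t^{q_0})=0$, a contradiction.
\end{proof}

\section{Pole placement}\label{place}

\subsection{Arbitrary numbers of inputs and outputs}

\begin{theorem}\label{main}
There is a thin set $\mathbb E$, depending only on $m$ and $p$, such that $(n,q)$ is assignable whenever $q\notin\mathbb E$ and $n<\delta\lfloor w(q)/\delta\rfloor$.
\end{theorem}

\begin{proof}
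Let $\mathbb E$ be the union of the sets $\mathbb E_r$, $0\le r<\delta$, of Proposition~\ref{thin}. Given $q\notin\mathbb E$, choose $r\equiv-q\pmod\delta$. Since $w(q)\equiv-q\pmod\delta$, we have $w(q)-r=\delta\lfloor w(q)/\delta\rfloor$. Now apply Theorem~\ref{parity}.
\end{proof}

Let $q_\R(n)$ be the least $q$ for which $(n,q)$ is assignable. Let $q_\C(n)$ be the least $q\ge0$ which satisfies \eqref{nec}.

\begin{corollary}
For all $n$ outside a thin set,
\[
q_\C(n)\le q_\R(n)\le q_\C(n)+1,
\]
and $q_\R(n)=q_\C(n)$ if moreover $n\le w(q_\C(n))-\delta$. In particular, if $m$ or $p$ is odd, then for all $n$ outside a thin set
\[
q_\R(n)=\Bigl\lceil\frac{n-mp}{m+p-1}\Bigr\rceil
\]
whenever this fraction is not an integer.
\end{corollary}

\begin{proof}
Discard the $n\le mp$ and those $n$ for which $q_\C(n)$ or $q_\C(n)+1$ belongs to $\mathbb E$. Then use \eqref{nec}, Theorem~\ref{main} and the inequality $w(q+1)\ge w(q)+\delta$.
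\end{proof}

In the smallest case with $\delta=1$ the exceptional set can be written down.

\begin{corollary}
Let $m=2$ and $p=3$. If $5q+7$ is not a power of $2$, then $(n,q)$ is assignable for all $n<w(q)=4q+6$.
\end{corollary}

\begin{proof}
A quadratic $h^2+ah+b$ divides $T$ if and only if $a^4+a^2b+b^2=a^3b=t$. With $s=a^2/b$ and $\phi=s^2+s+1$ this gives
\[
a=\phi/s,\quad b=\phi^2/s^3,\quad t=\phi^5/s^6,\quad \sigma_I=s^{-3},\quad \omega_I=1/(at).
\]
The ten sets $I$ correspond to the ten conjugates of $s$, so $Z_u$ is a trace from $\F(s)$ to $\F(t)$. Put $N=5q+7$. Using $dt/t=ds/\phi$, and then $\phi=(1+s^3)/(1+s)$ and $x=s^3$, we obtain
\[
[t^q]Z_u=\sum_{\phi(s)=0}\Res\frac{s^{6q+7-3u}\,ds}{\phi^N}
=\Res_{x=1}\frac{x^{2q+2-u}B(x)\,dx}{(1+x)^N},
\]
where $B(x)=\sum_i\binom N{3i+1}x^i\in\F_2[x]$. Since $\deg B<N$, this residue is nonzero for some $u\ge0$ unless $B=0$. If $N$ has two nonzero binary digits, then one of the two corresponding powers of $2$, or their sum, is congruent to $1$ modulo $3$. So $B\ne0$ by Lucas' theorem, and Theorem~\ref{parity} applies with $r=0$.
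\end{proof}

If $5q+7=2^e$, then $e$ is odd and $B=0$. So here $\mathbb E_0=\{5,101,1637,\dots\}$, and ``thin'' cannot be replaced by ``finite'' in Proposition~\ref{thin}.

\subsection{Two inputs and two outputs}

\begin{theorem}\label{two}
Let $m=p=2$ and $q\ge0$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $(n,q)$ is assignable.
\item[(ii)] $(n,q)$ is stabilizable.
\item[(iii)] $n<2\lfloor w(q)/2\rfloor$, that is, $n\le3q+3$ for even $q$ and $n\le3q+2$ for odd $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(i) is \eqref{RW}, and (i)$\Rightarrow$(ii) is clear. Put $\nu=\lfloor w(q)/2\rfloor$ and assume $n\ge2\nu$. We construct $\cM\in\mathbb M_n$ and $z_0\in\R$ such that
\begin{equation}\label{miss}
\Sigma_q(\cM)\cap\R\,(z-z_0)^{n+q}=\emptyset ,
\end{equation}
and then deduce that (ii) fails. It suffices to obtain \eqref{miss} for $n=2\nu$, since the columns of $\cM$ can afterwards be multiplied by powers of $z-z_0$.

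\smallskip\noindent\emph{Step 1.} Identify $\R^2$ with $\C$ and $\R^4$ with $\C^2$, and let $z$ be real. For $f,g\in\C[z]_\nu$ put $M=[f\ \ g]^\top$, and let $\cM\in\mathbb M_{2\nu}$ be the real matrix of the map $c\mapsto cM(z)$. The two rows of $\cP\in\mathbb P_\mu$ act on $\C^2$ as $x\mapsto\re(a(z)x)$ and $x\mapsto\re(b(z)x)$, with complex polynomial rows $a$ and $b$. Hence
\[
\det\cP\cM=\im\bigl(aM\cdot\overline{bM}\bigr)=M^*\cH M,\qquad \cH=\frac{b^*a-a^*b}{2\iu}.
\]
The Hermitian matrix polynomial $\cH$ has degree at most $q$. It is not definite at any real $z$, because the null vectors of $a(z)$ are neutral. If $\cH\equiv0$, then $a(z)$ and $b(z)$ are linearly dependent over $\R$ for every real $z$, so $\rank\cP<2$.

Consider the linear map $\Phi:\cH\mapsto M^*\cH M\in\R[z]_{2\nu+q}$ on the space of all Hermitian $2\times2$ polynomials of degree at most $q$. This space has dimension $4q+4$. By the above, \eqref{miss} holds provided that
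\begin{enumerate}
\item[(a)] $\Phi$ is injective, and
\item[(b)] $(z-z_0)^{2\nu+q}$ has no preimage, or its preimage is definite at a real point.
\end{enumerate}

\smallskip\noindent\emph{Step 2a.} Let $q=2s-1$ be odd, so that $\nu=3s$. With $y=z^s$ take $f=1+\iu y^3$ and $g=y+\iu y^2$. Then
\[
|f|^2=1+y^6,\quad |g|^2=y^2+y^4,\quad \re\bar fg=y+y^5,\quad \im\bar fg=y^2-y^4 .
\]
These four polynomials and their products with $y$ form a basis of $\R[y]_7$. Multiplying them by $1,z,\dots,z^{s-1}$ we get a basis of $\R[z]_{8s-1}$, so $\Phi$ is bijective. Moreover,
\[
y^7=y|f|^2+\tfrac y2|g|^2-\re\bar fg-\tfrac y2\im\bar fg .
\]
Thus the preimage of $z^{8s-1}=z^{s-1}y^7$ has determinant
\[
z^{2s-2}\Bigl(\frac{y^2}2-\frac14-\frac{y^2}{16}\Bigr),
\]
which is positive at $z=1$. So (a) and (b) hold with $z_0=0$.

\smallskip\noindent\emph{Step 2b.} Let $q$ be even, so that $2\nu=3q+4$. The target of $\Phi$ has dimension $4q+5$ and is spanned by the powers $(z-z_0)^{2\nu+q}$. Hence (b) holds for some $z_0$, whatever $f$ and $g$ are.

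For (a) we need that $ff_1$, $fg_1$, $gf_1$, $gg_1$ satisfy no nontrivial relation with coefficients in $\C[z]_q$, where $f_1=\bar f$ and $g_1=\bar g$. This is a Zariski open condition on $(f,g,f_1,g_1)\in\C[z]_\nu^4$, and the quadruples $(f,g,\bar f,\bar g)$ are Zariski dense. So it suffices to find one complex quadruple.

Take $f_1=1$ and $g_1=z^\nu$, and let $f,g$ be coprime of degree $\nu$. A nontrivial relation has the form $fA+gB=0$, where $A,B\in\mathfrak V=\C[z]_q\oplus z^\nu\C[z]_q$ are not both zero. Then $A=cg$ and $B=-cf$ with $0\ne c\in\C[z]_q$. So we need the map $c\mapsto(cf,cg)$ to be injective modulo $\mathfrak V^2$. This is again a Zariski open condition on $(f,g)$, so it is enough to check it for one pair, coprime or not. Take $f=z^{q+1}$ and $g=z^{q/2+1}$. The coefficients of $z^{q+1},\dots,z^{\nu-1}$ are then $c_0,\dots,c_{q/2}$ in $cf$, and $c_{q/2},\dots,c_q$ in $cg$. This proves (a).

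\smallskip\noindent\emph{Step 3.} The condition $\det\cP\cM'\in\R\varphi$ defines a closed subset of the product of $X_q(\R)$, $\mathbb M_n$ and the space of monic $\varphi$ of degree $n+q$. Since $X_q(\R)$ is compact, \eqref{miss} persists under small changes of $\cM$ and of the polynomial. So there are $\varepsilon>0$ and an open set of $\cM'$ for which no element of $\Sigma_q(\cM')$ of degree $n+q$ has all its zeros in the disk $|z-z_0|<\varepsilon$.

The map $z\mapsto z_0+\varepsilon(1+z)/(1-z)$ takes the open left half-plane onto this disk. Substitute it in $\cM'$ and $\cP$. Then multiply the columns of $\cM'$ by $(1-z)^{\nu_j}$ and the rows of $\cP$ by $(1-z)^{\mu_i}$. This defines linear automorphisms of $\mathbb M_n$ and $\mathbb P_\mu$. We obtain a nonempty open subset of $\mathbb M_n$ on which $\Sigma_q$ contains no polynomial of degree $n+q$ with all zeros in the open left half-plane. By Lemma~\ref{single} and Remark~\ref{transfer}, $(n,q)$ is not stabilizable.
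\end{proof}

\appendix

\section{Results quoted from the literature}\label{AppA}

The first theorem collects standard facts about the controller form; see \cite[Chapter~6]{Ka}.

\begin{theorem}\label{real}
Let $n\ge m$. To each strictly proper $\cM\in\mathbb M_n$ there belongs a plant $(\mathsf A,\mathsf B,\mathsf C)$, depending rationally and continuously on $\cM$, such that
\[
\mathsf C(z-\mathsf A)^{-1}\mathsf B=\mathcal N\mathcal D^{-1},\qquad \det(z-\mathsf A)=\det\mathcal D/\det\mathsf D_\infty .
\]
Every plant outside a proper algebraic subset is similar to the plant of some $\cM$, is minimal, and has observability indices which differ by at most one. These $p$ indices have sum $n$ and are the minimal indices of the left null space of $\cM$.
\end{theorem}

The second is Derksen's Skolem--Mahler--Lech theorem \cite{De}, in characteristic $2$.

\begin{theorem}\label{SML}
The zero set of a linear recurrence sequence over a field of characteristic $2$ is, up to a finite set, a finite union of infinite arithmetic progressions and of sets of the form
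\[
\{c_0+c_1P^{l_1}+\dots+c_dP^{l_d}:\ l_1,\dots,l_d\in\mathbb Z_{\ge0}\}\cap\mathbb Z_{\ge0},
\]
where $P$ is a power of $2$ and the $c_i$ are rational.
\end{theorem}

Sets of the second kind are thin. Indeed, after multiplication by a fixed integer their elements are signed sums of boundedly many powers of $2$. In a shortest such sum for $x>0$ the exponents are distinct, and the leading term $2^a$ is not followed by $-2^{a-1}$. So all exponents are at most $1+\log_2x$.

\section{Proof of Proposition~\ref{VI}}\label{AppB}

We work over $\C$ and use the localization formula of \cite{AB}, following the method of \cite{MO} and \cite{OS}.

\smallskip\noindent\emph{Step 1.} Let $(\C^*)^k$ act on the summands of $\cO^k$ by characters $\epsilon_j$ with weights $-\lambda_j$. The fixed points in $X_q$ are the subsheaves $\bigoplus_{i\in I}\cO(-D_i)\epsilon_i$, with effective divisors $D_i$. So the fixed components are the products $Y=\prod_{i\in I}\mathbf P^{d_i}$ with $\sum d_i=q$. On $Y\times\mathbf P^1$ we have $\cE=\bigoplus_{i\in I}L_i^{-1}\boxtimes\cO(-d_i)$. The equivariant class $x_i=c_1(L_i)$ is $\lambda_i$ plus the hyperplane class of $\mathbf P^{d_i}$. Hence
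\[
c(V_u)|_Y=\prod_{i\in I}(1-x_i)^{d_i+u}.
\]
The tangent space at $E$ is $\Hom(E,\cO^k/E)$, so in equivariant $K$-theory
\[
TX_q|_Y=\sum_{i\in I}\sum_{j=1}^k(d_i+1)L_i\epsilon_j-\sum_{i,j\in I}(d_i-d_j+1)L_iL_j^{-1}.
\]
The terms with $j=i$ make up the tangent bundle of $Y$. The inverse Euler class of the normal bundle is therefore
\[
\frac{s_q\,\Delta(x_I)^2}{\prod_{i\in I}\prod_{j\ne i}(x_i-\lambda_j)^{d_i+1}},\qquad s_q=(-1)^{(m-1)q+m(m-1)/2}.
\]
Integration over $\mathbf P^{d_i}$ amounts to dividing by $(x_i-\lambda_i)^{d_i+1}$ and taking the residue at $\lambda_i$. Put $\Lambda(x)=\prod_j(x-\lambda_j)$. The equivariant integral of $\alpha\,c(V_u)$ is then
\[
J_q(\lambda)=s_q\sum_I\ \sum_{\sum d_i=q}\Res_{x_I=\lambda_I}\ \alpha(x_I)\,\Delta(x_I)^2\prod_{i\in I}\frac{(1-x_i)^{d_i+u}}{\Lambda(x_i)^{d_i+1}} .
\]
It is a polynomial in $\lambda$, and $J_q(0)$ is the integral in the proposition.

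\smallskip\noindent\emph{Step 2.} Take distinct numbers $\lambda_j$ and write the residues as integrals over small circles. For small $t$ the geometric series in the $d_i$ can be summed, and this produces the denominators $T_\lambda(x_i)$, where $T_\lambda(x)=\Lambda(x)-t(1-x)$. By Rouch\'e's theorem the circle around $\lambda_i$ contains exactly one zero $h_i$ of $T_\lambda$. Therefore
\begin{equation}\label{sum}
\sum_qs_qJ_q(\lambda)t^q=\sum_I\alpha(h_I)\,\Delta(h_I)^2\prod_{i\in I}\frac{(1-h_i)^u}{T_\lambda'(h_i)} .
\end{equation}
We have
\[
\frac{\Delta(h_I)^2}{\prod_{i\in I}T_\lambda'(h_i)}=\frac{(-1)^{m(m-1)/2}}{\prod_{i\in I,\ j\notin I}(h_i-h_j)} .
\]
So the right-hand side of \eqref{sum}, multiplied by $\Delta(h_1,\dots,h_k)$, is an alternating polynomial with integer coefficients. It is thus itself a symmetric polynomial with integer coefficients, and hence an integer polynomial in the coefficients of $T_\lambda$. Put $\lambda=0$ and reduce modulo $2$. Then $T_\lambda$ becomes $T$. Since $T$ has distinct roots, the right-hand side of \eqref{sum} becomes \eqref{Z}. \qed

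\end{document}
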